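\documentclass[12pt]{amsart}
\usepackage{euscript}
\usepackage{amssymb}

\def\BT{\EuScript{B}}
\def\calA{\EuScript{A}}
\def\calD{\EuScript{D}}
\def\calO{\EuScript{O}}
\def\H{\mathrm{H}}
\def\LL{\mathrm{L}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PGL{{\rm PGL}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SU{{\rm SU}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\Kt{\F_2(\!(t)\!)}
\def\Lbar{\overline{\Lambda}}
\def\sset{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fake projective spaces via uniformization with torsion]{Fake projective spaces via non-Archimedean uniformization with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Kato obtained a fake projective plane from a lattice in
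$\PGL_3(\Q_2)$ containing torsion. We find every lattice, over any
non-Archimedean local field, that uniformizes a fake projective space
of dimension greater than~$2$, and every lattice that uniformizes a
fake projective plane in positive characteristic. Up to equivalence
there are three: two in $\PGL_5(\Q_2)$ and one in $\PGL_3(\Kt)$. All of
them contain torsion. The two fourfolds are distinguished by their
Berkovich spaces, and the Berkovich space of the plane is contractible.
\end{abstract}

\maketitle

\noindent
Let $X$ be a smooth, projective, geometrically connected variety of
dimension $n\geq2$ with ample canonical class. We call it a {\it weak
fake projective space} if its \'etale Betti numbers are those of $\P^n$,
and a {\it fake projective space} if also $\H^i(X,\calO_X)=0$ for all
$i>0$. The two notions agree in characteristic~$0$, by Hodge theory.
For surfaces the second amounts to Mumford's conditions $P_g=q=0$ and
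$c_1^2=3c_2=9$.

Mumford \cite{Mum} built the first fake plane as the quotient of the
Drinfeld upper-half plane by a torsion-free lattice in $\PGL_3(\Q_2)$.
Ishida and Kato \cite{IK} obtained two more from lattices found in
\cite{CMSZ}. Allcock and Kato \cite{AK} then observed that a lattice
with torsion may still act freely, and used one to uniformize a fourth
plane. They separated it from the other three by computing the homotopy
type of its Berkovich space.

This paper carries their theorem to all higher dimensions and to
positive characteristic, and determines exactly what the method yields
there. In dimensions $n>2$ just two lattices uniformize fake projective
spaces, both in $\PGL_5(\Q_2)$. In positive characteristic just one
does, up to conjugacy and field automorphisms, and it lies in
$\PGL_3(\Kt)$. Allowing weak fake projective spaces adds exactly six
lattices, all in $\PGL_3(\Kt)$. This is theorem~\ref{thm-main}. The
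three lattices all contain torsion. So the planes of Mumford and
Ishida--Kato are the only fake projective spaces, in any dimension and
over any local field, that come from torsion-free lattices. We do not
enumerate the lattices with torsion in the remaining case, $n=2$ in
characteristic~$0$. The surfaces arising there fall under the work of
Prasad--Yeung \cite{PY1} and Cartwright--Steger \cite{CS2}.

The closest earlier work in higher dimension is by Prasad and Yeung
\cite{PY2}. They showed that an arithmetic ball quotient can be a fake
$\P^n$ only for $n=2$ or~$4$, and constructed four fake $\P^4$'s from
$\Q(\sqrt{-7})$. In characteristic~$0$, theorems of Rapoport--Zink
\cite{RZ} and Varshavsky \cite{Va} relate quotients of Drinfeld's space
to ball quotients. This gives another route to our fourfolds and to the
restriction on $n$ in that characteristic, and we do not claim that the
fourfolds are new as complex manifolds. Here we construct them
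directly, prove that the list of lattices is complete, and treat
positive characteristic, where no such comparison is available. Our use
of Prasad's volume formula, including the attention to numerators,
follows \cite{PY1,PY2}. For the analogous problem for fake quadrics,
see Stix--Vdovina \cite{SV} and Mendel--Vdovina \cite{MV}.

\section{Non-Archimedean uniformization}
\label{sec-uniformization}

\noindent
This section reduces the problem to two conditions on a lattice, and
recalls how to compute Euler characteristics. Let $K$ be a
non-Archimedean local field whose residue field has $q$ elements. Let
$n\geq2$ and $d=n+1$. We write $\BT$ for the Bruhat--Tits building of
$\PGL_d(K)$, and $\Omega$ for the complement of the $K$-rational
hyperplanes in the analytic space $\P^n_K$. A {\it lattice} always means a
discrete cocompact subgroup of $\PGL_d(K)$. Two lattices are {\it
equivalent} if an isomorphism of their local fields carries one to a
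conjugate of the other.

Let $N(\Gamma)$ be the sum of $1/|\Gamma_x|$ over representatives $x$
for the orbits of a lattice $\Gamma$ on the vertices of $\BT$. The
orbifold Euler characteristic of $\Gamma$ is \cite[\S3]{Se}
\begin{equation}
\label{eq-chi}
\chi(\Gamma)=\frac{N(\Gamma)}{d}\prod_{i=1}^n(1-q^i).
\end{equation}

If $\Gamma$ is torsion-free then it acts freely on $\Omega$, and
$\Omega/\Gamma$ is the analytification of a smooth, projective,
geometrically connected variety $X_\Gamma$ with ample canonical class.
This variety has a projective flat model whose closed fiber is normal
crossing, with dual complex $\BT/\Gamma$ \cite{Mus}. By
Schneider--Stuhler \cite[\S5]{SS}, $X_\Gamma$ has the Betti numbers of
$\P^n$ in all degrees other than $n$, and its Euler number is
$d\chi(\Gamma)$.

Any lattice $\Gamma$ has a torsion-free normal subgroup $\Gamma_0$ of
finite index, because it is residually finite and has finitely many
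conjugacy classes of finite subgroups. As in \cite[\S1]{AK} we set
$X_\Gamma=X_{\Gamma_0}/(\Gamma/\Gamma_0)$. Over every finite extension
of $K$, its Berkovich space has the homotopy type of $\BT/\Gamma$. This
is \cite[Lemma~1.3]{AK}, which holds in all dimensions, as noted there.

Call $g\in\PGL_d(K)$ {\it elliptic} if it is nontrivial of finite
order, and the algebra $K[\tilde g]$ generated by a lift $\tilde
g\in\GL_d(K)$ is a field. The next lemma extends the argument of
\cite[Lemma~2.3]{AK} and supplies a converse.

\begin{lemma}
\label{lem-smooth}
$X_\Gamma$ is smooth if and only if\/ $\Gamma$ has no elliptic
elements. In that case $X_{\Gamma_0}\to X_\Gamma$ is \'etale.
\end{lemma}

\begin{proof}
A point of $\Omega(\overline K)$ is represented by a vector $x$ whose
coordinates are linearly independent over $K$. Suppose $\tilde
gx=\lambda x$, and let $f$ be the minimal polynomial of $\lambda$. Then
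$f(\tilde g)$ is a matrix over $K$ that kills $x$. So it vanishes, and
$K[\tilde g]$ is a field. Conversely, if $E=K[\tilde g]$ is a field,
then an $E$-linear embedding of the dual of $K^d$ into $\overline K$ is
a fixed point of $g$ in $\Omega$. Point stabilizers in $\Gamma$ are
finite. Therefore $\Gamma/\Gamma_0$ acts freely on $X_{\Gamma_0}$ just
if $\Gamma$ has no elliptic elements. In that case the quotient map is
\'etale and $X_\Gamma$ is smooth.

The eigenspaces of an elliptic element have dimension $d/[E:K]\leq
d-2$. So the quotient map is always \'etale in codimension one. If
$X_\Gamma$ is smooth, purity of the branch locus shows that the map is
\'etale everywhere, so the action is free.
\end{proof}

\begin{prop}
\label{prop-criterion}
$X_\Gamma$ is a weak fake projective space if and only if\/ $\Gamma$
has no elliptic elements and $\chi(\Gamma)=1$. In that case $d$ is odd.
\end{prop}

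\begin{proof}
By lemma~\ref{lem-smooth} we may suppose that $X_{\Gamma_0}\to
X_\Gamma$ is \'etale. Then $X_\Gamma$ has ample canonical class and
Euler number $d\chi(\Gamma)$. Its cohomology injects into that of
$X_{\Gamma_0}$ and contains the powers of the canonical class. So it
has the Betti numbers of $\P^n$ outside degree~$n$, and also in
degree~$n$ just if $\chi(\Gamma)=1$. The last claim follows from the
sign of \eqref{eq-chi}.
\end{proof}

From now on $d$ is odd. Let $k$ be a global field with a place $v$ such
that $k_v=K$. Let $G$ be an anisotropic $k$-form of $\SL_d$ that is
split at $v$ and compact at the Archimedean places. We write $r$ for
the number of these places, $Z$ for the center of $G$, and $\overline
G$ for $G/Z$. Either $G=\SL_1(\calD)$ for a central simple algebra
$\calD$ of degree $d$ over $\ell:=k$, or $G=\SU(\calD)$ for such an
algebra with unitary involution over a separable quadratic extension
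$\ell$ of $k$. In characteristic~$0$ only the second case occurs, with
$k$ totally real and $\ell$ totally imaginary. Let $\varepsilon$ be the
character of $\ell/k$. We call a place of $k$ {\it split} if it splits
in $\ell$. When $\ell=k$, the character is trivial and all places count
as split.

Choose a coherent family of parahoric subgroups $P_w\sset G(k_w)$, for
the finite places $w\neq v$. Let $\Lambda=G(k)\cap\prod P_w$, let
$\Lbar$ be its image in $\overline G(k)$, and let $\Delta$ be the
normalizer of the family in $\overline G(k)$. Then $\Lbar\sset\Delta$
are lattices in $\PGL_d(K)$. Every lattice lies in a group $\Delta$ of
this kind, by the arithmeticity theorem \cite[Ch.~IX]{Ma}, \cite{Ve}
and by \cite[\S1]{BP}.

The Tamagawa number of $G$ is $1$ \cite{Ko,GL}. So Prasad's formula
\cite[Thm.~3.7]{Pr}, combined with \eqref{eq-chi} and the functional
equations, reads
\begin{equation}
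\label{eq-volume}
\begin{gathered}
\chi(\Lbar)=|Z(k)|\,V,\qquad V:=\mu\,e_v\prod_{w\neq v}e(P_w),\\
\mu:=2^{-rn}\prod_{j=2}^d\bigl|\LL(1-j,\varepsilon^j)\bigr|,\qquad
e_v:=\prod_{i=1}^n(q^i-1).
\end{gathered}
\end{equation}
Here $\LL(s,\varepsilon^j)$ means $\zeta_k(s)$ when $\varepsilon^j$ is
trivial. The factor $e(P_w)$ is the positive integer called $e'(P_w)$
in \cite[\S\S2.1--2.3]{PY2}, and depends only on finite reductive
quotients. Writing $q_w$ for the order of the residue field, it has the
following properties.
\begin{itemize}
\item $e(P_w)=1$ if $P_w$ is hyperspecial, or if $w$ ramifies in $\ell$
and $P_w$ is special.
\item If $P_w'\sset P_w$ then $e(P_w')=[P_w:P_w']\,e(P_w)$.
\item Suppose $w$ is split and $\calD$ has local index $\delta_w$ there.
For maximal $P_w$, the factor $e(P_w)$ is the product of the $q_w^i-1$
with $1\leq i\leq n$ and $\delta_w\nmid i$. Also $e(P_w)>d$ whenever
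$P_w$ is not hyperspecial.
\end{itemize}

\section{Construction of the fake fourfolds}
\label{sec-fourfolds}

\noindent
Let $\theta=\sqrt{-7}$ and let $\calO$ be the ring of integers of
$\ell=\Q(\theta)$. Give $L=\calO[\frac12]^5$ the standard Hermitian
form. It induces a nondegenerate symmetric form on $L/\theta L=\F_7^5$.
Choose a totally isotropic plane $W$ in this space, and let $M\sset L$
be the preimage of $W^\perp$. We define $\Lambda_L$ and $\Lambda_M$ as
the groups of isometries of $L$ and $M$ with determinant~$1$.

An embedding $\calO\to\Z_2$ identifies these groups with lattices in
$\PGL_5(\Q_2)$, since $\ell$ has no nontrivial fifth roots of unity.
Both embeddings give the same lattices, because complex conjugation
preserves $L$ and $M$. They are groups $\Lambda$ as in
section~\ref{sec-uniformization}, with $P_p$ hyperspecial for
$p\neq2,7$. At $7$ they give the two kinds of special parahoric
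subgroup, with reductive quotients $\SO_5$ for $L$ and $\Sp_4$ for $M$.

\begin{theorem}
\label{thm-fourfolds}
$X_{\Lambda_L}$ and $X_{\Lambda_M}$ are fake projective spaces of
dimension~$4$. Both lattices contain torsion.
\end{theorem}

\begin{proof}
The generalized Bernoulli numbers $B_{3,\varepsilon}=48/7$ and
$B_{5,\varepsilon}=-160$ give $\LL(-2,\varepsilon)=-16/7$ and
$\LL(-4,\varepsilon)=32$. So, as in \cite[\S5]{PY2},
$$
\mu=\frac1{16}\cdot\frac1{12}\cdot\frac{16}7\cdot\frac1{120}\cdot32=\frac1{315}.
$$
Also $e_v=1\cdot3\cdot7\cdot15=315$. By \eqref{eq-volume} both lattices
have $\chi=1$. Then \eqref{eq-chi} gives $N=1/63$, so neither is
torsion-free.

Since $5$ is prime, an elliptic element would be a matrix of finite
order over $\ell$ with irreducible characteristic polynomial. An
eigenvalue would be a root of unity $\zeta$ with
$[\ell(\zeta):\ell]=5$. Its degree over $\Q$ cannot be $5$, so it would
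be $10$, and $\ell\sset\Q(\zeta)=\Q(e^{2\pi i/11})$. This is false, so
proposition~\ref{prop-criterion} applies.
\end{proof}

Let $\nu\colon\Lambda_L\to\SO_5(\F_7)\to\{\pm1\}$ be reduction modulo
$\theta$ followed by the spinor norm. It is surjective by strong
approximation. We will use the next lemma both to tell the fourfolds
apart and to show that there are no others.

\begin{lemma}
\label{lem-S5}
Every homomorphism from $\Lambda_M$ to the symmetric group $S_5$ is
trivial. Every homomorphism $\Lambda_L\to S_5$ factors through $\nu$.
\end{lemma}

\begin{proof}
Consider the special unitary group of a Hermitian form in at least four
variables, relative to a quadratic extension of number fields. Its
group of rational points is simple modulo its center, and its
$S$-congruence kernel is central when the $S$-rank is at least $2$
(Rapinchuk, Tomanov; see \cite[\S\S9.1, 9.5]{PlR}). The congruence
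kernel is then dual to the metaplectic kernel, which vanishes if $S$
contains a finite place where the group is isotropic \cite{PR}. We
apply this with $S=\{\infty,2\}$. By strong approximation, either
lattice has profinite completion $\prod_{p\neq2}P_p$.

For $p\neq7$ the group $P_p$ is topologically perfect. Indeed its
congruence filtration begins with the perfect group $\SL_5(\F_p)$ or
$\SU_5(\F_p)$, and continues with copies of the Lie algebra, which has
no nonzero coinvariants. Its only nonabelian composition factor is too
large for $S_5$, so its image in $S_5$ is trivial. The normal pro-$7$
subgroup of $P_7$ also maps trivially. What remains is the quasisimple
group $\Sp_4(\F_7)$, or else $\SO_5(\F_7)$, whose spinor kernel is
simple. Again the simple factor is too large for $S_5$.
\end{proof}

\section{Construction of the fake plane}
\label{sec-plane}

\noindent
We begin with a lattice that goes back to \cite{KMW,CMSZ}, in the
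division algebra form of \cite{CS1}. Let $\calD$ be the skew field of
fractions of the twisted polynomial ring $\F_8[\sigma]$, where $\sigma
x=x^2\sigma$. It has degree~$3$ over its center $k=\F_2(z)$, where
$z=\sigma^3$. It ramifies just at $z=0$ and $\infty$, with opposite
invariants. Put $t=1+z$ and $K=\Kt$, and
$$
R=\F_2[z^{\pm1},t^{-1}],\qquad\calA=\F_8[\sigma^{\pm1},t^{-1}],\qquad
\Delta_2=\calA^\times/R^\times.
$$
Because $\calA$ is an Azumaya algebra over the principal ideal domain
$R$, its normalizer in $\calD^\times$ is $k^\times\calA^\times$. So
$\Delta_2$ is one of the lattices $\Delta\sset\PGL_3(K)$ of
section~\ref{sec-uniformization}.

Take $\xi\in\F_8$ with $\xi^3=\xi^2+1$. Let $a,s,c\in\Delta_2$ be the
classes of $\xi$, $\sigma$ and $\sigma+\sigma^2$, and put $\rho=ca$.
Note that $c$ commutes with $s$, and that $F=\langle a,s\rangle$ is the
nonabelian group of order~$21$.

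\begin{lemma}
\label{lem-Delta}
$\Delta_2$ is generated by $a$, $s$ and $c$. It acts simply
transitively on the pairs consisting of a triangle of $\BT$ and one of
its vertices, and $\chi(\Delta_2)=1/21$. The element $\rho$ has
order~$3$. Every torsion element is conjugate to a power of $a$, $s$ or
$\rho$. The nontrivial powers of $a$ and $\rho$ are elliptic, and those
of $s$ are not.
\end{lemma}

\begin{proof}
The $t$-adic completion of $\F_8[\sigma]$ is a maximal order, so it
defines a vertex $x_0$. An element of $\calA^\times$ fixing $x_0$ is a
power of $t$ times a unit of $\F_8[\sigma^{\pm1}]$, and these units are
monomials. So the stabilizer of $x_0$ is $F$. The triangles containing
$x_0$ correspond to the $21$ flags in the $\F_2$-vector space $\F_8$,
on which $a$ acts by multiplication and $s$ by squaring. Thus $F$
permutes them simply transitively.

The lift $\tilde\rho=(\sigma+\sigma^2)\xi$ satisfies
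$\tilde\rho^2=\xi^{-1}(\sigma^2+\sigma^3+\sigma^4)$, hence
$\tilde\rho^3=zt$. This is a uniformizer of $K$, and $\tilde\rho$ lies
in the maximal order. So $\rho$ is elliptic of order~$3$, and rotates a
triangle containing $x_0$. Every neighbor of $x_0$ therefore lies in
$F\rho^{\pm1}x_0$. The claims about generation and transitivity follow
from the connectedness of $\BT$, and $\chi(\Delta_2)=1/21$ follows from
\eqref{eq-chi}.

A torsion element fixes a vertex or rotates a triangle, so it is
conjugate into $F$ or $\langle\rho\rangle$. Finally, $K[\xi]$ is a
field, while $K[\sigma]$ is not, because $z$ is a cube in $K$.
\end{proof}

We call a transitive action of $\Delta_2$ on $21$ points {\it
admissible} if $a$ and $\rho$ have no fixed points. By
proposition~\ref{prop-criterion}, the subgroups of $\Delta_2$ that
uniformize weak fake planes are the point stabilizers of admissible
actions.

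Taking the leading terms of an element of $\calD^\times$ in
$\F_8(\!(\sigma)\!)$ and in $\F_8(\!(\sigma^{-1})\!)$ defines a
homomorphism $\phi\colon\Delta_2\to F\times F$. It is surjective, since
$$
\phi(a)=(a,a),\qquad\phi(s)=(s,s),\qquad\phi(c)=(s,s^2).
$$
Let $\Sigma$ be the preimage of $\langle(a,a^{-1}),(s,s)\rangle$. Let
$\Sigma_1,\Sigma_2,\Sigma_3$ be the preimages of
$$
\langle(1,a),(1,s)\rangle,\qquad\langle(1,a),(s,1)\rangle,\qquad
\langle(1,a),(s,s)\rangle,
$$
and define $\Sigma_1',\Sigma_2',\Sigma_3'$ by exchanging the two
factors of $F\times F$.

These seven subgroups of $F\times F$ have order $21$ and are pairwise
non-conjugate. None contains a conjugate of $(a,a)$; for the first this
is because $-1$ is not a square modulo~$7$. None contains a conjugate
of $\phi(\rho)$, as one sees in $(F/\langle a\rangle)^2$. So all seven
lattices uniformize weak fake planes. The lattices
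$\Sigma,\Sigma_3,\Sigma_3'$ contain $s$. The other four contain no
conjugate of $s$, and are torsion-free.

\begin{lemma}
\label{lem-contractible}
$\BT/\Sigma$ is contractible.
\end{lemma}

\begin{proof}
Let $F$ act on $\F_7$ by $a(x)=x+1$ and $s(x)=2x$. Then $\Delta_2$ acts
on $\F_7^2$ through $\phi$, and $\Sigma$ is the stabilizer of the line
$y_1+y_2=0$. Its orbit consists of the lines $y_1+m_jy_2=(1+m_j)x$,
where $x\in\F_7$ and $(m_0,m_1,m_2)=(4,2,1)$. Labeling this line
$(x,j)$, we have $a(x,j)=(x+1,j)$, $s(x,j)=(2x,j)$ and
$$
c(x,0)=(x,1),\qquad c(x,1)=(3x,2),\qquad c(x,2)=(5x,0).
$$

The edge from $x_0$ to $\rho x_0=cx_0$ has stabilizer $\langle
s\rangle$ in $\Delta_2$, and no element of $\Sigma$ rotates a triangle.
So $\BT/\Sigma$ is a complex whose vertices, edges and triangles
correspond to the orbits of $F$, $\langle s\rangle$ and
$\langle\rho\rangle$ on the $21$ labels. The sides of a triangle are
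the $\langle s\rangle$-orbits of its three labels. There are three
vertices. There are nine edges, the edge containing $(x,j)$ being
determined by $j$ and the Legendre symbol of $x$. The triangles are
$\{(x,0),(x+1,1),(3x+6,2)\}$. For $x=0,\dots,6$ the Legendre symbols of
their sides are
$$
(0{+}{-}),\quad({+}{+}{+}),\quad({+}{-}{-}),\quad({-}{+}{+}),\quad
({+}{-}{+}),\quad({-}{-}0),\quad({-}0{-}).
$$
Each side labeled $0$ is a free face, so we collapse those three
triangles. Next we collapse $({-}{+}{+})$ from its first side and
$({+}{-}{-})$ from its third. The last two triangles collapse from
their second sides. What is left is a path with two edges.
\end{proof}

\begin{theorem}
\label{thm-plane}
$X_\Sigma$ is a fake projective plane over $\Kt$, and its Berkovich
space is contractible.
\end{theorem}

\begin{proof}
Only the vanishing of $\H^i(X_\Sigma,\calO)$ remains to be proved. The
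subgroup $\Sigma_0=\phi^{-1}\langle(a,a^{-1})\rangle$ is torsion-free
and normal in $\Sigma$, with quotient $C$ of order~$3$. Let
$\mathfrak X$ be the standard model of $X_{\Sigma_0}$ over $\F_2[[t]]$,
and $Y$ its closed fiber. Each triangle of $\BT/\Sigma_0$ has three
distinct vertices, so $Y$ has simple normal crossings. Its strata are
blown-up planes, projective lines and points, all over $\F_2$.
Resolving $\calO_Y$ by their structure sheaves gives $C$-equivariant
isomorphisms $\H^i(Y,\calO_Y)\cong\H^i(\BT/\Sigma_0,\F_2)$.

Since $|C|$ is odd, taking invariants is exact, and for $i>0$ we get
$\H^i(Y,\calO_Y)^C\cong\H^i(\BT/\Sigma,\F_2)=0$. Multiplication by $t$
is therefore surjective on the finitely generated module
$\H^i(\mathfrak X,\calO)^C$, which vanishes by Nakayama's lemma.
Inverting $t$ gives $\H^i(X_\Sigma,\calO)=0$.
\end{proof}

\begin{lemma}
\label{lem-weak}
The other six surfaces have $\H^1(X,\calO_X)\neq0$.
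\end{lemma}

\begin{proof}
Every element of $\Sigma_i$ is represented in $\F_8(\!(\sigma)\!)$ by a
series $\sigma^m(1+u\sigma+\cdots)$. The trace of $u$ defines a
homomorphism $\Sigma_i\to\F_2$, which is nonzero on $c^3\in\ker\phi$.
Its kernel uniformizes a geometrically connected \'etale double cover
of $X_{\Sigma_i}$. Now apply the Artin--Schreier sequence. For
$\Sigma_i'$ use $\sigma^{-1}$ in place of $\sigma$.
\end{proof}

\section{Distinctness}
\label{sec-distinctness}

\noindent
We separate the fourfolds by the invariant used in \cite[\S3]{AK}.

\begin{theorem}
\label{thm-distinct}
Over any finite extension of $\Q_2$, the Berkovich spaces of
$X_{\Lambda_L}$ and $X_{\Lambda_M}$ have first singular cohomology
$\F_2$ and $0$ respectively, with coefficients in $\F_2$. In particular
the two fourfolds are not isomorphic over $\overline\Q_2$.
\end{theorem}

\begin{proof}
The fundamental group of $\BT/\Gamma$ is the quotient of $\Gamma$ by
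the subgroup generated by the elements with fixed points \cite{Ar}.
These are the torsion elements. So the first claim follows from
lemma~\ref{lem-S5} and lemma~\ref{lem-spinor} below. The second follows
because an isomorphism would be defined over a finite extension.
\end{proof}

\begin{lemma}
\label{lem-spinor}
Every torsion element $g\in\Lambda_L$ has $\nu(g)=1$.
\end{lemma}

\begin{proof}
Replacing $g$ by an odd power, we may suppose that its order is a power
of~$2$. Since $2$ is invertible, $L$ is the orthogonal sum of
$L_-=\ker(g+1)$ and a $g$-invariant summand $L'$. The determinant of
$L_-$ is a positive unit of $\Z[\frac12]$, hence a power of~$2$. The
characteristic polynomial of $g$ on $L'$ is a product of factors $x-1$
and $x^{2^j}+1$ with $j\geq1$, because these are irreducible over
$\ell$. So the determinant of $(1+g)/2$ on $L'$ is also a power of~$2$.
By Zassenhaus's formula \cite{Za}, $\nu(g)$ is the square class in
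$\F_7^\times$ of the product of these two determinants. And $2$ is a
square modulo~$7$.
\end{proof}

\begin{lemma}
\label{lem-seven}
The seven lattices of section~\ref{sec-plane} are pairwise
inequivalent.
\end{lemma}

\begin{proof}
An equivalence between two of them is induced by a semilinear
automorphism $\Theta$ of the matrix algebra $\calD\otimes_kK$. It
carries the group $\Lambda$ of elements of $\calA$ with reduced
norm~$1$ to a commensurable group. By strong approximation, the traces
of any finite-index subgroup of $\Lambda$ generate $k$, and its
$k$-span is $\calD$. So $\Theta$ preserves $k$ and $\calD$. The three
rational places of $k$ are distinguished by the invariants of $\calD$.
Hence $\Theta$ is trivial on $k$, and on $K$ by continuity. It is
therefore conjugation by some $g\in\calD^\times$.

At each of the other places, strong approximation shows that $\ker\phi$
fixes only one vertex of the building, the one defined by $\calA$. So
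$g$ fixes all these vertices, and its class lies in $\Delta_2$. But the
seven subgroups of $F\times F$ are not conjugate.
\end{proof}

\section{Completeness of the list}
\label{sec-completeness}

\noindent
We can now state the main result.

\begin{theorem}
\label{thm-main}
Let $K$ be a non-Archimedean local field and $\Gamma$ a lattice in
$\PGL_{n+1}(K)$. Suppose that $n>2$, or that $n=2$ and $K$ has positive
characteristic. Then $X_\Gamma$ is a fake projective space if and only
if\/ $\Gamma$ is equivalent to one of
$$
\Lambda_L,\ \Lambda_M\sset\PGL_5(\Q_2),\qquad\Sigma\sset\PGL_3(\Kt).
$$
It is a weak fake projective space if and only if\/ $\Gamma$ is
equivalent to one of these or to one of the six lattices
$\Sigma_i,\Sigma_i'$. The nine lattices are pairwise inequivalent.
\end{theorem}

\begin{proof}
Sections~\ref{sec-fourfolds}--\ref{sec-distinctness} show that the nine
lattices are inequivalent and have the stated properties. Conversely,
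suppose $X_\Gamma$ is a weak fake projective space. By
proposition~\ref{prop-criterion}, $\chi(\Gamma)=1$ and $d$ is odd. In
characteristic~$0$ we apply lemma~\ref{lem-two} below.

In positive characteristic, lemma~\ref{lem-function-field} lets us
suppose that $\Gamma\sset\Delta_2$. So $\Gamma$ is a point stabilizer
of an admissible action. If it has torsion then $s$ has a fixed point,
and lemma~\ref{lem-three} leaves at most three conjugacy classes. These
must be the classes of $\Sigma$, $\Sigma_3$ and $\Sigma_3'$.

If $\Gamma$ is torsion-free then it is simply transitive on vertices,
by \eqref{eq-chi}. Here we use the classification in
\cite[part~II]{CMSZ}. For the building of $\PGL_3(\Kt)$ there are four
groups of type-rotating automorphisms acting simply transitively on
vertices, up to conjugacy in $\mathrm{Aut}\,\BT$, and two of them are
torsion-free. By the fundamental theorem of projective geometry,
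applied at infinity, the semilinear group has index~$2$ in
$\mathrm{Aut}\,\BT$. So there are at most four possibilities for
$\Gamma$ up to equivalence. By lemma~\ref{lem-seven} they are
$\Sigma_1$, $\Sigma_1'$, $\Sigma_2$ and $\Sigma_2'$.
\end{proof}

\begin{cor}
The only fake projective spaces uniformized by torsion-free lattices,
in any dimension and over any non-Archimedean local field, are the
three planes of Mumford and Ishida--Kato.
\end{cor}

\begin{proof}
By the theorem, $n=2$ and $K$ has characteristic~$0$. Then
\eqref{eq-chi} forces $q=2$ and $N(\Gamma)=1$. By \cite{CMSZ} the
building is that of $\Q_2$ or $\Kt$, and the building determines the
field. So $K=\Q_2$, which is the case treated in \cite{IK}.
\end{proof}

The rest of the paper proves the three lemmas just used. We fix a
lattice $\Gamma$ with $\chi(\Gamma)=1$, and a group $\Delta$ containing
it as in section~\ref{sec-uniformization}. Let $m$ be the number of
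split places $w\neq v$ for which $P_w$ is not hyperspecial. Let $h$ be
the class number $h_k$ if $\ell=k$, and the relative class number
$h_\ell/h_k$ otherwise. For function fields, class groups consist of
divisor classes of degree~$0$. The following lemma is a variant of
\cite[\S\S2.5, 2.9]{PY2}.

\begin{lemma}
\label{lem-index}
Every prime dividing $[\Delta:\Lbar]$ or the numerator of\/ $V$ divides
$d$. If $d$ is invertible in $k$ then
$$
[\Delta:\Lbar]\leq|Z(k)|\,d^{m+1}h,\qquad V\leq d^{m+1}h,\qquad
\mu e_v\leq dh.
$$
\end{lemma}

\begin{proof}
Parahoric subgroups of $G(k_w)$ are their own normalizers. So
$\Delta/\Lbar$ embeds in the flat cohomology group $\H^1(k,Z)$, which
is killed by $d$. The first claim follows, because
$|Z(k)|\,V=[\Delta:\Lbar]/[\Delta:\Gamma]$.

Now suppose $d$ is invertible. Since $d$ is odd,
$\H^1(k,Z)=(\ell^\times/\ell^{\times d})^-$, and the embedding is given
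by the reduced norm. The superscript denotes the part inverted by the
nontrivial automorphism of $\ell/k$, and is ignored if $\ell=k$.
Consider the valuations modulo $d$ of a class in the image. They vanish
over nonsplit places, and over split places where $P_w$ is
hyperspecial. Over each of the remaining $m+1$ places they take at most
$d$ values. The classes all of whose valuations vanish form an
extension of a subgroup of $\mathrm{Cl}_\ell[d]^-$ by $(U/U^d)^-$,
where $U$ is the group of global units of $\ell$. The first group has
order at most $h$. Only roots of unity contribute to the second, so it
has order $|Z(k)|$. This proves the first inequality, and the second
follows. The third holds because $e(P_w)>d$ at the $m$ places.
\end{proof}

\begin{lemma}
\label{lem-number-field}
If $K$ has characteristic $0$ and $d\geq5$, then $d=5$, $k=\Q$,
$\ell=\Q(\sqrt{-7})$ and $K=\Q_2$.
\end{lemma}

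\begin{proof}
Write $D_k$ and $D_\ell=D_k^2f$ for the absolute discriminants, and
$\omega$ for the number of roots of unity in $\ell$. The completed
function
$$
\LL^*(s)=(D_kf)^{s/2}\bigl(\pi^{-(s+1)/2}\,\Gamma(\tfrac{s+1}2)\bigr)^r\,\LL(s,\varepsilon)
$$
increases for $s\geq1$, by its Hadamard product. The relative class
number formula gives $h\leq2\omega\,2^{-r}\LL^*(1)$. Replacing
$\LL^*(1)$ by $\LL^*(2)$, we get
$$
h\leq2\omega D_kf\,(4\pi)^{-r}\,\LL(2,\varepsilon).
$$
Comparison of Euler factors gives
$\zeta_k(2)\LL(3,\varepsilon)\geq\LL(2,\varepsilon)$ and
$\zeta_k(2i)\LL(2i+1,\varepsilon)\geq1$. Put $C_j=D_k$ for even $j$ and
$C_j=D_kf$ for odd $j$. By the functional equations, $\mu e_v\leq dh$
now implies
$$
1\geq\beta_d:=\frac{(4\pi)^r}{2\omega D_kf}\cdot\frac1d
\prod_{j=2}^d(q^{j-1}-1)\,C_j^{j-1/2}\Bigl(\frac{(j-1)!}{(2\pi)^j}\Bigr)^r.
$$
We keep $k,\ell,v$ fixed and study $\beta_d$ as a function of $d$.
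With $\kappa=(2\pi)^{13}/576<4.13\cdot10^7$, we have
$$
\beta_5=\frac{\eta(q)\,D_\ell^{11/2}f^{1/2}}{2\omega\kappa^r},\qquad
\eta(q):=\frac15\prod_{i=1}^4(q^i-1).
$$
Here $\eta(2)=63$, $\eta(3)=6656$ and $\eta(4)=144585$. We claim that
$\beta_5>1$ unless $\ell=\Q(\sqrt{-7})$ and $q=2$.

If $r\geq4$ then $D_k>5.18^r$ by \cite[\S3.1]{PY2}, and
$\omega\leq2\varphi(\omega)^2\leq8r^2$. So
$\beta_5>63\cdot1.7^r/(16r^2)>1$.

If $r=3$ then $\omega\leq18$ and $D_\ell\geq7^5$. For the latter bound
it suffices to consider the cubic fields of discriminants $49$ and
$81$. They have narrow class number $1$, so $f>1$, and hence $f\geq7$
and $f\geq3$ respectively. Since $7^5>5^6$ and $5^{11}>\kappa$, we get
$\beta_5>63/36$.

If $r=2$ then $\omega\leq12$. If $D_\ell\geq500$ then
$\beta_5\geq63\cdot500^{11/2}/(24\kappa^2)>1$. The quartic CM fields of
smaller discriminant are
$$
\Q(\zeta_5),\ \Q(\zeta_{12}),\ \Q(\sqrt{-3},\sqrt5),\ \Q(\zeta_8),\
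\Q(\sqrt{-1},\sqrt5),\ \Q(\sqrt{-3},\sqrt{-7}),
$$
with discriminants $125$, $144$, $225$, $256$, $400$ and $441$. Among
them the only prime of norm $2$ or $3$ is the totally ramified prime of
$\Q(\zeta_8)$. As $v$ is split, $q\geq4$. So
$\beta_5\geq144585\cdot125^{11/2}/(24\kappa^2)>1$.

Suppose $r=1$. If $f=3$ or $4$ then $q\geq7$ or $q\geq5$ respectively,
and $\beta_5>18$. Otherwise $\omega=2$ and $f\geq7$, and $\beta_5>4$ as
soon as $q\geq3$ or $f\geq15$. The only $f<15$ for which $2$ splits is
$7$. This proves the claim. In the exceptional case $\beta_5>1/23$.

Finally,
$$
\frac{\beta_{d+2}}{\beta_d}=\frac d{d+2}(q^d-1)(q^{d+1}-1)\,f^{1/2}D_\ell^{d+1}
\Bigl(\frac{d!\,(d+1)!}{(2\pi)^{2d+3}}\Bigr)^r.
$$
This increases with odd $d\geq5$, so it is at least
$1395\,D_\ell^6\,(3.6\cdot10^{-6})^r$. That exceeds $1$, because
$D_\ell\geq3$ when $r=1$ and $D_\ell>11^r$ when $r>1$. In the
exceptional case it exceeds $500$. So $\beta_d>1$ whenever $d\geq7$.
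\end{proof}

\begin{lemma}
\label{lem-two}
If $K$ has characteristic $0$ and $d\geq5$, then $\Gamma$ is conjugate
to $\Lambda_L$ or $\Lambda_M$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-number-field} we have $\mu e_v=h=1$. So
lemma~\ref{lem-index} gives $\prod e(P_p)\leq5^{m+1}$. A split prime
$p\neq2$ is at least $11$, so $e(P_p)>25$ unless $P_p$ is hyperspecial.
At an inert prime, a non-hyperspecial parahoric subgroup lies in one
with reductive quotient $\mathrm{S}(\mathrm{U}_1\times\mathrm{U}_4)$ or
$\mathrm{S}(\mathrm{U}_2\times\mathrm{U}_3)$. Its factor is thus at
least $(p^5+1)/(p+1)\geq61$. At $7$, the non-special maximal parahoric
subgroup has reductive quotient $\SO_3\times\Sp_2$ and factor $50$, and
the non-maximal ones have larger factors. Therefore $P_7$ is special
and all other $P_p$ are hyperspecial.

It follows that $\calD$ splits everywhere, so $G$ belongs to a definite
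Hermitian form on $\ell^5$. As $5$ is odd, we may scale the form to make
its determinant a norm. It is then the standard form, by Landherr's
theorem. At a split prime $p=\varpi\bar\varpi$ there are five conjugacy
classes of hyperspecial subgroups. The unitary matrix
$\mathrm{diag}(\varpi/\bar\varpi,1,1,1,1)$ permutes them cyclically,
and preserves the classes of parahoric subgroups at all other primes.
Using such matrices and then strong approximation, we may suppose
$\Lambda=\Lambda_L$ or $\Lambda_M$.

Since $\chi(\Gamma)=\chi(\Lambda)$, these groups have the same index in
$\Delta$. By lemma~\ref{lem-index} it is $1$ or $5$. The orbits of the
normal subgroup $\Lambda$ on $\Delta/\Gamma$ all have the same size,
which is at most $2$ by lemma~\ref{lem-S5}. So $\Lambda$ acts
trivially, and $\Gamma=\Lambda$.
\end{proof}

\begin{lemma}
\label{lem-function-field}
If $K$ has positive characteristic, then $d=3$ and $\Gamma$ is
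equivalent to a subgroup of $\Delta_2$.
\end{lemma}

\begin{proof}
First, $\calD$ is a division algebra. This is clear if $\ell=k$, since
$G$ is anisotropic. If $\ell\neq k$, we use the vanishing of $\H^1$ for
simply connected groups over $k$ \cite{Ha}. As $d$ is odd, it shows
that $G$ is determined by $\ell$ and $\calD$, independently of the
involution. If $\calD$ were not a division algebra, we could choose an
isotropic involution.

Let $b$ be the order of the constant field of $k$, and put
$E=\prod_{i=1}^n(b^i-1)$ and $E'=\prod_{i=1}^n(b^i+1)$. The algebra
$\calD$ ramifies only over split places, and its Brauer class has order
$d$. So for each $i=1,\dots,n$ there is a split place $w$ with
$\delta_w\nmid i$. If $\ell=k$ there are at least two, since the local
invariants sum to zero. Hence $e_v\prod e(P_w)$ is divisible by $E^2$,
and by $E^3$ if $\ell=k$. If $\ell$ is the quadratic constant field
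extension, split places have even degree, and the product is divisible
by $(EE')^2$.

There is an integer polynomial $\Phi$ with
$$
\zeta_k(-i)=\frac{\Phi(b^i)}{(b^i-1)(b^{i+1}-1)}.
$$
For the constant field extension, $\LL(-i,\varepsilon)$ is
$\Phi(-b^i)/\bigl((b^i+1)(b^{i+1}+1)\bigr)$. For any other quadratic
extension it is $\Psi(b^i)$, for an integer polynomial $\Psi$. So $V$
is an integer multiple of
$$
\begin{array}{rll}
\text{(i)}&E\,(b-1)/(b^d-1)&\text{if $\ell=k$;}\\
\text{(ii)}&EE'\,(b+1)/(b^d+1)&\text{if $\ell$ is the constant field extension;}\\
\text{(iii)}&E&\text{otherwise.}
\end{array}
$$

Suppose $d\geq5$. By Zsigmondy's theorem there is a prime $p$ modulo
which $b$ has order $d-2$. It divides $E$ but not $b^{2d}-1$, so it
divides the numerator of $V$. But $p\equiv1$ modulo $2(d-2)$, so $p>d$,
contrary to lemma~\ref{lem-index}. Therefore $d=3$, and the numerator
of $V$ is a power of~$3$. This excludes (ii), because $b^2+1$ divides
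$E'$ and is prime to $3$ and to $b^2-b+1$. In the other cases it forces
$E=(b-1)^2(b+1)$ to be a power of $3$, so $b=2$.

Now $\mu=\Phi(2)\Phi(4)/63$ in case (i) and $\mu=\Phi(2)\Psi(4)/3$ in
case (iii). So the prime-to-$3$ part of each local factor of $V$
divides $7$. At $v$, and where $\calD$ ramifies, the factor is
$(q_w-1)^2(q_w+1)$. Thus $q_w-1$ is a power of $3$. If $q_w>2$ then
$q_w+1$ is prime to $3$, hence equals $7$, which is impossible. So
these places are rational. In particular $e_v=3$, and
lemma~\ref{lem-index} gives $\mu\leq h$.

By the Riemann hypothesis for curves, $\Phi$ and $\Psi$ are products of
polynomials $1-\tau T+2T^2$ with $\tau$ real and $|\tau|\leq2\sqrt2$.
Setting $u=3-\tau>0$, such a factor takes the values $u$, $2u+3$ and
$4u+21$ at $T=1,2,4$. In case (iii), two rational places split in
$\ell$. So $\ell$ has positive genus, and $\Phi\Psi$ has at least one
factor. Then $\mu/h=\Phi(2)\Psi(4)/(3\Psi(1))>1$, a contradiction. In
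case (i) we have $\mu/h=\Phi(2)\Phi(4)/(63\Phi(1))$, and each factor
contributes $8u+54+63/u>63$. So $k$ has genus $0$.

The three rational places of $k$ must now be $v$ and the places where
$\calD$ ramifies. Passing to the opposite algebra if necessary, we may
suppose that $\overline G(K)\cong\PGL_3(K)$ comes from a splitting of
$\calD$. For a suitable coordinate $z$, the data $k,v,\calD$ are then
those of section~\ref{sec-plane}.

At any other place $q_w\geq4$. If $P_w$ were an Iwahori subgroup, its
factor would be $(q_w+1)(q_w^2+q_w+1)$. The second term is not
divisible by $9$, so it would divide $21$. Then $q_w=4$ and the first
term is $5$, which is impossible. So $P_w$ is the stabilizer of a
vertex or an edge, and in either case its normalizer fixes a vertex.
Hence $\Gamma$ normalizes a maximal $R$-order of $\calD$. By Eichler's
theorem this order is conjugate to $\calA$, since $R$ is principal and
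$\calD$ splits at $v$.
\end{proof}

\begin{lemma}
\label{lem-three}
Up to isomorphism, $\Delta_2$ has at most three admissible actions in
which $s$ has a fixed point.
\end{lemma}

\begin{proof}
In such an action $F$ has three orbits of size $7$. So we may label the
points by $\F_7\times J$, where $|J|=3$, with $a(x,j)=(x+1,j)$ and
$s(x,j)=(2x,j)$. Since $c$ commutes with $s$, it sends $(x,j)$ to
$(0,\pi j)$, $(u_jx,fj)$ or $(w_jx,gj)$, according as $x$ is zero, a
nonzero square or a nonsquare. Here $\pi$ is a permutation of $J$, $f$
and $g$ are maps $J\to J$, and $u_j,w_j\in\F_7^\times$. The two
coordinates of $\rho(x,j)$ are therefore
$$
\begin{array}{c|ccccccc}
x&0&1&2&3&4&5&6\\
\hline
\text{first}&u_j&2u_j&3w_j&4u_j&5w_j&6w_j&0\\
\text{second}&fj&fj&gj&fj&gj&gj&\pi j
\end{array}
$$
Every cycle of $\rho$ has length $3$. The cycle through $(0,j)$ shows
that
\begin{equation}
\label{eq-cycle}
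\rho^{-1}(6,\pi^{-1}j)=(u_j,fj).
\end{equation}
In particular $u_j\neq6$.

Suppose some $u_j=2$, and put $i=\pi^{-1}j$. By \eqref{eq-cycle},
$w_{fj}=2$ and $gfj=i$. Closing the cycle
$(1,j)\mapsto(4,fj)\mapsto(3,i)$ gives $u_i=2$ and $fi=j$. So the set
where $u=2$ is $\pi$-invariant, and on it $w=2$, $f=\pi$ and
$g=\pi^{-2}$. There $\rho(5,j)=(5,gj)$, so the set is all of $J$ and
$\pi$ is a $3$-cycle. This determines the action.

Suppose some $u_j=4$, and put $i=\pi^{-1}j$. By \eqref{eq-cycle},
$w_{fj}=4$ and $gfj=i$. Closing $(3,j)\mapsto(2,fj)\mapsto(5,i)$ gives
$w_i=4$ and $gi=j$. Then $\rho(4,i)=(6,j)$, so \eqref{eq-cycle} gives
$u_{\pi j}=4$ and $f\pi j=i$. So the set where $u=4$ is
$\pi$-invariant, and on it $w=4$, $g=\pi$ and $f=\pi^{-2}$. There
$\rho(1,j)=(1,fj)$, and the action is determined as before.

Otherwise all $u_j$ lie in $\{1,3,5\}$. By \eqref{eq-cycle}, $u_j=1$
implies $u_{fj}=3$, and $u_j=3$ implies $u_{fj}=5$. So we may choose
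$j$ with $u_j=5$, and then $w_{fj}=1$ and $gfj=\pi^{-1}j$. From
$\rho(3,j)=(6,fj)$ we see that $j''=\pi fj$ has $u_{j''}=3$ and
$fj''=j$. From $\rho(1,j'')=(6,j)$ we see that $j'=\pi j$ has
$u_{j'}=1$ and $fj'=j''$. Thus $J=\{j,j',j''\}$, and $fj\neq j$ because
$j''\neq j'$.

If $fj=j''$, then closing $(1,j)\mapsto(3,j'')\mapsto(5,j)$ gives
$w_j=6$ and $gj=j$. This makes $\rho$ exchange $(2,j)$ and $(4,j)$,
which is impossible. So $fj=j'$, and $f=\pi$ is the cycle
$(j\,j'\,j'')$. Closing the cycles
$$
(1,j)\mapsto(3,j')\mapsto(4,j'')\quad\hbox{and}\quad
(2,j')\mapsto(3,j'')\mapsto(5,j)
$$
now gives $w=u$ and $g=\pi$. This determines the third action.
\end{proof}

\frenchspacing
\end{document}
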